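\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\mult}{\operatorname{mult}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Lassalle's positivity conjectures]{Lassalle's positivity conjectures for Kerov polynomials and the logarithmic $x-y$ swap}
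\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the two positivity conjectures of Lassalle on Kerov character polynomials in every genus. Biane's formula for these polynomials matches the $x-y$ swap of a trivial instance of logarithmic topological recursion. We split this formula into the contribution of the spectral curve and that of a single logarithmic singularity. The first is positive by a Wiener--Hopf factorization, and the second by an exact integral formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kerov polynomials}

The normalized irreducible character of a symmetric group on a cycle of length $k$ is a universal polynomial $K_k$ in the free cumulants $R_2,R_3,\dots$ of the Young diagram~\cite{Bia03}. For example,
\[
K_3=R_4+R_2,\qquad K_5=R_6+15R_4+5R_2^2+8R_2 .
\]
Give $R_i$ weight $i$. The part of $K_k$ of weight $k+1-2g$ is its \emph{genus $g$ component} $K_k^{(g)}$. The main known results are the following:
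\begin{itemize}
\item $K_k^{(0)}=R_{k+1}$, which governs the characters of large diagrams~\cite{Bia98};
\item there are explicit formulas in genus one~\cite{Sni06} and, with alternating signs, in all genera~\cite{GR07};
\item the coefficients are non-negative, as Kerov conjectured~\cite{Fer09}, and they count certain factorizations of a cycle~\cite{DFS10}.
\end{itemize}

\subsection{Lassalle's conjectures}

In 2007 Lassalle~\cite{Las08} proposed that, for a fixed genus $g$, all coefficients of all the $K_k^{(g)}$ are values of one symmetric function $\sff_g$, up to explicit factors. He proposed a second function $\sfg_g$ for the expansion in another set of generators $Q_2,Q_3,\dots$. His two positivity conjectures state that $\sff_g$ and $\sfg_g$ have positive coefficients in the monomial basis. Each of them strengthens Kerov's conjecture. The latter concerns the values of a polynomial at integer points, while Lassalle's conjectures concern its Taylor coefficients.

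Lassalle proved both conjectures for $g=2$ and supported them by computer calculations for $g=3,4$. Do\l\k{e}ga and \'Sniady~\cite{DS12} proved that the symmetric functions exist in every genus, leaving the signs open. To our knowledge, no proof of positivity valid in all genera has appeared. We give one here.

A third expansion, in generators $C_2,C_3,\dots$, is the subject of a different positivity conjecture of Goulden and Rattan~\cite{GR07}; see also~\cite{Mar21}. The corresponding symmetric function has negative coefficients already in genus two~\cite[Section 4]{Las08}, and we do not consider it.

\subsection{Logarithmic singularities and the \texorpdfstring{$x-y$}{x-y} swap}

Building on computations of Hock~\cite{Hoc24}, Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin~\cite{ABDKS24} introduced logarithmic topological recursion (LogTR). Their key observation is that the $x-y$ swap relation extends to logarithmic singularities once each of them is corrected by an operator $1/\cS(\hbar\partial)$, rescaled according to its residue.

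This correction is related to our setting in two ways. First, it turns the swap formula for the spectral curve of a Young diagram into Biane's formula for $K_k$. The corrected vertex operator $\cS(k\partial)/\cS(\partial)$ is an averaging operator, and we encode it by swapping its value on a single logarithm. This gives a factorization
\begin{equation}\label{eq:scheme}
K_k^{(g)}=k\sum_\nu r_\nu(k)\cdot(\text{a coefficient of a differential polynomial } P_\nu),
\end{equation}
where $r_\nu(k)$ depends only on the singularity and $P_\nu$ only on the curve.

Second, $r_\nu(k)$ is built from residues of a logarithmic singularity whose correction does not match its residue. We write these residues as integrals in which the mismatch $\alpha$ enters through $1/\cS(\alpha s)$ and one explicit kernel. The function $1/\cS(\alpha s)$ has positive Taylor coefficients in $1-\alpha^2$, and this is the source of the positivity of $r_\nu$.

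\subsection{Organization of the paper}

Section~\ref{sec:main} states the main theorem and the two positivity theorems behind it, one for each factor in~\eqref{eq:scheme}. Section~\ref{sec:swap} relates Kerov polynomials to LogTR, establishes~\eqref{eq:scheme}, and derives formulas for $\sff_g$ and $\sfg_g$. Section~\ref{sec:proofs} proves the three theorems. The proof of the main theorem relies only on Biane's formula and classical properties of the Gamma function.

\subsection{Notation}
\begin{itemize}
\item $\cS(u)=\sinh(u/2)/(u/2)$.
\item $[u^d]$ extracts a coefficient. Series in $z$ are expanded at infinity.
\item For a partition $\mu$, we write $|\mu|$, $\ell(\mu)$, and $\mult_i(\mu)$ for its size, its length, and the multiplicity of the part $i$.
\item $m_\rho$ is the monomial symmetric function, $\tilde m_\rho=m_\rho\prod_i\mult_i(\rho)!$, and $p_1=m_1$.
\end{itemize}

\section{Main definitions and main theorem}\label{sec:main}

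\subsection{Lassalle's symmetric functions}

Put
\[
Y(t)=t^{-1}+\sum_{i\ge2}R_it^{i-1},
\]
and let $G(z)=z^{-1}+\cdots$ be the inverse series. For a Young diagram, $G$ is the rational function with simple poles at the contents of the addable boxes and simple zeros at the contents of the removable boxes. Biane's formula (\cite[Theorem 5.1]{Bia03}, see also \cite[Theorem 1.2]{GR07}) reads
\begin{equation}\label{eq:Biane}
K_k=-\frac1k\,[z^{-1}]\prod_{j=0}^{k-1}\frac1{G(z-j)} .
\end{equation}
Define
\[
C(t)=\Big(1-\sum_{i\ge2}(i-1)R_it^i\Big)^{-1},\qquad Q(t)=\log C(t)=\sum_{i\ge2}Q_it^i .
\]
For a partition $\mu$ with all parts at least $2$, let
\[
\mathcal R_\mu=\prod_{i\ge2}\frac{((i-1)R_i)^{\mult_i(\mu)}}{\mult_i(\mu)!},\qquad
\mathcal Q_\mu=\prod_{i\ge2}\frac{Q_i^{\mult_i(\mu)}}{\mult_i(\mu)!}.
\]

\begin{definition}
For $g\ge1$, let $\sff_g$ and $\sfg_g$ be the inhomogeneous symmetric functions such that, for all $k\ge2$,
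\begin{align}
K_k^{(g)}&=\binom{k+1}3\sum_{|\mu|=k+1-2g}(\ell(\mu)+2g-2)!\;\sff_g(\mu)\,\mathcal R_\mu \label{eq:deff}\\
&=\binom{k+1}3\sum_{|\mu|=k+1-2g}(2g-1)^{\ell(\mu)}\,\sfg_g(\mu)\,\mathcal Q_\mu .\label{eq:defg}
\end{align}
\end{definition}

These conditions determine the two functions uniquely. Their existence~\cite{DS12} also follows from Corollary~\ref{cor:formula} below. One has $\sff_1=\sfg_1=1/4$.

\begin{theorem}\label{thm:main}
Let $g\ge2$. In each of $\sff_g$ and $\sfg_g$, the coefficient of $m_\rho$ is a positive rational number if $1\le|\rho|\le4(g-1)$, and it is zero otherwise.
\end{theorem}

\begin{remark}
This proves Conjectures 2 and 7 of~\cite{Las08}. There the constant term is tacitly omitted; it is also absent from Lassalle's formulas and tables. In particular, $K_k^{(g)}$ has non-negative coefficients in the $Q_i$ for $g\ge1$, which is his Conjecture~5. We also recover the non-negativity theorem of~\cite{Fer09} without using maps.
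\end{remark}

\subsection{The swap of a logarithmic singularity}

\begin{definition}\label{def:r}
Treating $k$ as a parameter, set
\[
H_k(z)=\exp\Big(\frac{\cS(k\partial_z)}{\cS(\partial_z)}\log z\Big)=z-\frac{k^2-1}{24z}+\cdots,
\]
and let $Z_k(w)=w+\sum_{n\ge1}r_{n+1}(k)w^{-n}$ be the inverse series. For a partition $\nu$ with parts at least $2$, put $r_\nu=\prod_ir_{\nu_i}$.
\end{definition}

By Lagrange inversion,
\begin{equation}\label{eq:rres}
r_{n+1}(k)=-\tfrac1n[z^{-1}]H_k(z)^n .
\end{equation}
The series $H_k$ is odd, so $r_{n+1}=0$ for even $n$. For odd $n$, the function $r_{n+1}$ is an even polynomial in $k$ of degree at most $n+1$ with rational coefficients. It is divisible by $k^2-1$, because $H_1=z$. For instance,
\[
r_2=\frac{k^2-1}{24},\quad r_4=\frac{(k^2-1)(k^2-9)}{1920},\quad r_6=\frac{(k^2-1)(k^2-25)(13k^2-61)}{580608}.
\]

\begin{theorem}\label{thm:r}
For every odd $n\ge3$ there are positive rational numbers $b_{n,j}$ such that
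\[
r_{n+1}(k)=(k^2-1)\sum_{j=1}^{(n-1)/2}b_{n,j}\,(k^2-n^2)^j .
\]
\end{theorem}

\subsection{The swap of a general curve}\label{sec:defP}

Let $\cD=\Q[c^{\pm1},q_1,q_2,\dots]$ with the derivation $Dc=cq_1$, $Dq_j=q_{j+1}$. We give $q_j$ weight $j$. Put
\begin{equation}\label{eq:Phi}
q(X)=\sum_{j\ge1}q_j\frac{X^j}{j!},\qquad
\Phi(X)=\frac1c\int_0^Xe^{-q(\xi)}d\xi=\sum_{j\ge1}\frac{X^j}{j!}D^{j-1}\Big(\frac1c\Big).
\end{equation}
Fix $N\ge1$, take formal variables $a=(a_1,a_{-1},\dots,a_{-N})$, and let
\[
Z=a_1w+\sum_{n=1}^Na_{-n}w^{-n}.
\]
Since $\Phi(X)=X/c+O(X^2)$, the equations
\begin{equation}\label{eq:system}
\Phi(X)=Z-\Delta,\qquad [w^0]X=0
\end{equation}
can be solved degree by degree in $a$. They have a unique solution $X\in\cD[w^{\pm1}][[a]]$, $\Delta\in\cD[[a]]$ that vanishes at $a=0$. Set
\[
F=[w^0]\Big(ZX-\int_0^X\Phi(\xi)\,d\xi\Big).
\]
The system is invariant under $w\mapsto\tau w$, $a_n\mapsto\tau^{-n}a_n$. Hence $F$ is a series in the products $a_1^na_{-n}$.

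\begin{definition}
For a non-empty partition $\nu$ with parts at least $2$, define $P_\nu$ by declaring the coefficient of $\prod_i\big(a_1^{\nu_i-1}a_{1-\nu_i}\big)$ in $F$ to be $c^{|\nu|-1}P_\nu$. It is independent of $N\ge\nu_1-1$.
\end{definition}

For instance, $P_{(2)}=1$, $P_{(4)}=\frac16(2q_1^2+q_2)$, and $P_{(2,2)}=\frac14q_2$.

\begin{theorem}\label{thm:P}
Each $P_\nu$ is a homogeneous polynomial of weight $|\nu|-2$ in $q_1,q_2,\dots$ with non-negative rational coefficients. In $P_{(n+1)}$, every monomial of weight $n-1$ has a positive coefficient.
\end{theorem}

\section{Kerov polynomials and the swap}\label{sec:swap}

\subsection{A curve with trivial dual}

For a positive integer $k$, let $\kappa_j=j-\frac{k+1}2$, $j=1,\dots,k$. Then
\begin{equation}\label{eq:average}
\frac{\cS(k\partial_z)}{\cS(\partial_z)}=\frac1k\sum_{j=1}^ke^{-\kappa_j\partial_z}.
\end{equation}
The coefficient of $z^{-1}$ is invariant under shifts of $z$. So~\eqref{eq:Biane} and homogeneity give
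\begin{equation}\label{eq:vertex}
\sum_{g\geq 0}\hbar^{2g}K_k^{(g)}=-\frac1k[z^{-1}]\exp\Big(-k\,\frac{\cS(k\hbar\partial_z)}{\cS(\hbar\partial_z)}\log G(z)\Big).
\end{equation}
The next proposition relates this formula to LogTR. It is not used in the proofs.

\begin{proposition}
Let $G$ be the rational function of a Young diagram, and consider the spectral curve $(\mathbb{CP}^1,\,x=\log G(z),\,y=z)$. Assume that the zeros of $dx$ are simple. Then, in the local coordinate $t=G(z)$ at $z=\infty$, the one-point differentials of LogTR are
\[
\omega_1^{(g)}=-\sum_{k\ge1}K_k^{(g)}\,t^{k-1}dt,\qquad g\ge1 .
\]
\end{proposition}

\begin{proof}
The form $dy$ has no zeros, and all finite poles of $dx$ have residue $\pm1$. In this situation \cite[Proposition 3.1]{ABDKS24} states that, for $g\ge1$,
\[
\omega_1^{(g)}=-[\hbar^{2g}]\sum_{r\ge0}\Big(d\frac1{dx}\Big)^r[u^r]\,\frac{dz}u\exp\Big(-u\Big(\frac{\cS(u\hbar\partial_z)}{\cS(\hbar\partial_z)}-1\Big)x\Big).
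\]
For any meromorphic form $\eta$ we have $\res_{t=0}t^{-k}d(\eta/dx)=k\res_{t=0}t^{-k}\eta$. So the coefficient of $t^{k-1}dt$ is obtained by setting $u=k$, and it equals $-K_k^{(g)}$ by~\eqref{eq:vertex}.
\end{proof}

\subsection{Factorization of the swap}

We keep the notation of Section~\ref{sec:defP}.

\begin{lemma}\label{lem:derivs}
We have $\partial F/\partial a_n=[w^{-n}]X$ and $DF=\Delta$.
\end{lemma}

\begin{proof}
Let $\partial$ be one of these derivations. The terms of $\partial F$ that contain $\partial X$ add up to
\[
[w^0]\big((Z-\Phi(X))\,\partial X\big)=\Delta\,[w^0]\partial X=0 .
\]
This proves the first formula. By~\eqref{eq:Phi}, applying $D$ to the coefficients of $\int_0^X\Phi$ gives $\Phi(X)-X/c$. Hence $DF=-[w^0]\Phi(X)=\Delta$.
\end{proof}

From now on we let $D$ act on series in $t$ as $t\partial_t$. This agrees with the derivation of $\cD$ under the substitution
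\begin{equation}\label{eq:subst}
c=tC(t),\qquad q_1=1+DQ,\qquad q_j=D^jQ\quad(j\ge2).
\end{equation}

\begin{proposition}\label{prop:factor}
For $k,g\ge1$,
\begin{equation}\label{eq:factor}
K_k^{(g)}=k\sum_\nu r_\nu(k)\,[t^{k+1-2g}]\;C^{2g-1}P_\nu(1+DQ,D^2Q,D^3Q,\dots),
\end{equation}
where $\nu$ runs over the partitions of $2g$ into even parts.
\end{proposition}

\begin{proof}
Define $\widetilde G$ by $\log\widetilde G(z)=\frac1k\sum_j\log G(z-\kappa_j)$, and let $\widetilde Y(t)$ be its inverse series. By~\eqref{eq:Biane} and Lagrange inversion,
\[
K_k=-\tfrac1k[z^{-1}]\widetilde G^{-k}=[t^k]\widetilde Y .
\]
By~\eqref{eq:average} we have $H_k^k=\prod_j(z-\kappa_j)$. The change of variable $z=Z_k(w)$ gives
\[
[w^0]Z_k(w)^m=[z^{-1}]\,z^m\frac{H_k'(z)}{H_k(z)}=\frac1k\sum_j\kappa_j^m .
\]
Take $N=k$, $a_1=1$, and $a_{-n}=r_{n+1}(k)$, so that $Z$ is a truncation of $Z_k$. The truncation does not change $[w^0]Z_k^m$ for $m\le k+1$. Taylor's formula therefore gives
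\begin{equation}\label{eq:CT}
\log\widetilde G(z)=[w^0]\log G(z-Z)+O(z^{-k-2}).
\end{equation}

Now make the substitution~\eqref{eq:subst} in~\eqref{eq:system}. After multiplying the first equation by $c$, we see that the parts of $X$ and $c\Delta$ of degree $d$ in $a$ are $c^d$ times polynomials in the $q_j$ and $w^{\pm1}$. So the specialization of $a$ converges $t$-adically. Since $DY=-1/c$, Equation~\eqref{eq:Phi} yields
\[
Y(te^X)=Y(t)-\Phi(X)=Y(t)+\Delta-Z .
\]
Thus $\log G(Y(t)+\Delta-Z)=\log t+X$. We take the constant term in $w$ and use~\eqref{eq:CT} to get $\widetilde Y=Y+\Delta+O(t^{k+1})$. By Lemma~\ref{lem:derivs},
\[
K_k=R_{k+1}+k\,[t^k]F=R_{k+1}+k\sum_\nu r_\nu(k)\,[t^{k+1-|\nu|}]\,C^{|\nu|-1}P_\nu .
\]
Only partitions with even parts contribute. The term indexed by $\nu$ has weight $k+1-|\nu|$ in the $R_i$, which proves~\eqref{eq:factor}.
\end{proof}

\subsection{Formulas for \texorpdfstring{$\sff_g$ and $\sfg_g$}{Lassalle's functions}}

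Put $\sigma_j=C\,D^j(1-1/C)$. Then $DQ=\sigma_1$ and $D\sigma_j=\sigma_{j+1}+\sigma_1\sigma_j$. By induction,
\begin{equation}\label{eq:Qsigma}
D^jQ=\sigma_j+(\text{a polynomial in }\sigma_1,\dots,\sigma_{j-1}\text{ with non-negative coefficients}),
\end{equation}
and this expression is homogeneous of weight $j$ if $\sigma_i$ has weight $i$.

For a partition $\nu$ of $2g$, define $u_{\nu,\rho}$ and $v_{\nu,\rho}$ by the formal expansions
\[
P_\nu(1+DQ,D^2Q,\dots)=\sum_\rho u_{\nu,\rho}\prod_iD^{\rho_i}Q=\sum_\rho v_{\nu,\rho}\prod_i\sigma_{\rho_i},
\]
and set
\[
\mathsf G_\nu=\sum_\rho\frac{u_{\nu,\rho}\,\tilde m_\rho}{(2g-1)^{\ell(\rho)}},\qquad
\mathsf F_\nu=\sum_\rho\frac{v_{\nu,\rho}\,\tilde m_\rho}{(\ell(\rho)+2g-2)!}.
\]

\begin{corollary}\label{cor:formula}
Let $\hat r_\nu(k)=6r_\nu(k)/(k^2-1)$, which is a polynomial in $k$. Then
\begin{equation}\label{eq:fg}
\sff_g=\sum_\nu\hat r_\nu(2g-1+p_1)\,\mathsf F_\nu,\qquad
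\sfg_g=\sum_\nu\hat r_\nu(2g-1+p_1)\,\mathsf G_\nu,
\end{equation}
where $\nu$ runs over the partitions of $2g$ into even parts.
\end{corollary}

\begin{proof}
Let $n=2g-1$. The coefficient of $\mathcal Q_\mu$ in a series is obtained by applying $\prod_i\partial/\partial Q_{\mu_i}$ at $Q=0$. In $e^{nQ}\prod_iD^{\rho_i}Q$, exactly one derivative must act on each factor $D^{\rho_i}Q$, and the others act on the exponential. So the coefficient of $t^{|\mu|}\mathcal Q_\mu$ is $n^{\ell(\mu)-\ell(\rho)}\tilde m_\rho(\mu)$.

Similarly, let $\varrho=\sum_i(i-1)R_it^i$. Then
\[
C^n\prod_i\sigma_{\rho_i}=(1-\varrho)^{-n-\ell(\rho)}\prod_iD^{\rho_i}\varrho,
\]
and the coefficient of $t^{|\mu|}\mathcal R_\mu$ here is
\[
\frac{(\ell(\mu)+n-1)!}{(\ell(\rho)+n-1)!}\,\tilde m_\rho(\mu).
\]
Finally, $k\,r_\nu(k)=\binom{k+1}3\hat r_\nu(k)$ and $k=n+p_1(\mu)$. Comparing~\eqref{eq:factor} with~\eqref{eq:deff} and~\eqref{eq:defg} gives the claim.
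\end{proof}

\subsection{Genus two}

For $g=2$, Equation~\eqref{eq:fg} reads
\begin{align*}
\sff_2&=\frac{p_1(p_1+6)}{320}\Big(\frac16+\frac{m_1}9+\frac{m_2}{36}+\frac{m_{11}}{24}\Big)+\frac{(p_1+2)(p_1+4)}{96}\Big(\frac{m_2}{24}+\frac{m_{11}}{48}\Big),\\
\sfg_2&=\frac{p_1(p_1+6)}{320}\Big(\frac13+\frac{2m_1}9+\frac{m_2}{18}+\frac{2m_{11}}{27}\Big)+\frac{(p_1+2)(p_1+4)}{96}\cdot\frac{m_2}{12}.
\end{align*}
Expanding the products gives
\begin{align*}
5760\,\sff_2&=3m_4+\dots+24m_{1^4}+\dots+18m_1,\\
8640\,\sfg_2&=9m_4+\dots+24m_{1^4}+\dots+54m_1,
\end{align*}
in agreement with~\cite[Theorems 1 and 2]{Las08}.

\section{Proof of the main theorem}\label{sec:proofs}

We prove Theorem~\ref{thm:P} in Section~\ref{sec:WH} and Theorem~\ref{thm:r} in Sections~\ref{sec:integral}--\ref{sec:proofr}. These two arguments are independent. They are combined in Section~\ref{sec:final}.

\subsection{Positivity for the curve}\label{sec:WH}

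The coefficients of $\Phi$ have mixed signs. We remove the signs by the classical Wiener--Hopf method for inverting a Toeplitz operator, see e.g.~\cite{BS06}.

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Let $\Pi_+$ and $\Pi_-$ be the projections onto the strictly positive and strictly negative powers of $w$. Write $X_\pm=\Pi_\pm X$ and $Z_\pm=\Pi_\pm Z$, so that $X=X_++X_-$. Introduce a parameter $\tau$, and consider the equations
\begin{equation}\label{eq:UV}
\Pi_+\Phi(U+X_-)=\tau Z_+,\qquad \Pi_-\Phi(X_++V)=\tau Z_-
\end{equation}
for $U=\Pi_+U$ and $V=\Pi_-V$. Each has a unique solution in $\cD[\tau][w^{\pm1}][[a]]$ vanishing at $a=0$, found degree by degree. By uniqueness, $U=V=0$ at $\tau=0$, while $U=X_+$ and $V=X_-$ at $\tau=1$.

Let $E=q(U+X_-)$, and split it as $E=E_{\ge0}+E_{<0}$ according to the powers of $w$. Differentiating the first equation of~\eqref{eq:UV} in $\tau$ gives
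\[
e^{-E}\,\partial_\tau U=cZ_++W,
\]
where $W$ contains only non-positive powers of $w$. Multiply this by $e^{E_{<0}}$. The left side becomes $e^{-E_{\ge0}}\partial_\tau U$, which contains only positive powers, and $e^{E_{<0}}W$ contains only non-positive powers. Applying $\Pi_+$, we obtain
\begin{equation}\label{eq:WH}
\partial_\tau U=c\,e^{E_{\ge0}}\,\Pi_+\big(e^{E_{<0}}Z_+\big).
\end{equation}
In the same way, with $E'=q(X_++V)$,
\begin{equation}\label{eq:WH2}
\partial_\tau V=c\,e^{E'_{\le0}}\,\Pi_-\big(e^{E'_{>0}}Z_-\big).
\end{equation}

The right sides of~\eqref{eq:WH} and~\eqref{eq:WH2} contain no minus signs. Their parts of degree $d$ in $a$ involve only the parts of degree less than $d$ of $U$, $V$, $X_+=U|_{\tau=1}$, and $X_-=V|_{\tau=1}$. We integrate from $\tau=0$ and use induction on $d$. It follows that the degree $d$ parts of $U$ and $V$ are $c^d$ times polynomials with non-negative coefficients, homogeneous of weight $d-1$ in the $q_j$. The same then holds for $X$.

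By Lemma~\ref{lem:derivs}, $\sum_na_n\partial F/\partial a_n=[w^0](ZX)$. The monomial that defines $P_\nu$ has degree $|\nu|$ in $a$, so the first assertion follows.

For the second, set $a_{-1}=\dots=a_{-N}=0$. Then $\Delta=0$ and $X=\Phi^{-1}(a_1w)$. Since $1/\Phi'(X)=e^{XD}c$, the $n$-th derivative of $\Phi^{-1}$ at the origin is $(cD)^{n-1}c$. Lemma~\ref{lem:derivs} now gives
\[
c^nP_{(n+1)}=\frac1{n!}(cD)^{n-1}c .
\]
By the Leibniz rule, $(cD)^{n-1}c-c^{n-1}D^{n-1}c$ has non-negative coefficients. Moreover, $c^{-1}D^{n-1}c$ is the complete Bell polynomial in $q_1,q_2,\dots$, and it contains every monomial of weight $n-1$ with a positive coefficient.
\end{proof}

\subsection{An integral formula for the singularity}\label{sec:integral}

Let $n$ be odd, let $k>n$ be real, and put
\[
\alpha=n/k\in(0,1).
\]
Then $H_k^n$ is the vertex in~\eqref{eq:vertex} for a logarithm with residue $\alpha$, corrected as if its residue were $1$. For $s\in\R$ let
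\[
\zeta=\frac12+\frac{is}{2\pi},\qquad
B(\alpha,s)=\frac{\Gamma(1-\alpha\zeta)\,\Gamma(1-\alpha\bar\zeta)}{\Gamma(1-\alpha)}>0 .
\]
Define finite positive measures on $\R$ by
\begin{gather}
\beta(ds)=\frac{e^{(n+1/2)s}}{(1+e^s)^{n+1}}\,ds,\qquad
\Lambda_\alpha(ds)=\min(1,e^{ns})\Big(\frac1{\cS(\alpha s)}-\frac1{\cS(s)}\Big)\frac{ds}{s^2},\notag\\
M_\alpha=\sum_{l\ge0}\frac1{l!}\,\beta*\Lambda_\alpha^{*l}.\label{eq:M}
\end{gather}

\begin{proposition}\label{prop:integral}
We have
\begin{equation}\label{eq:integral}
\alpha^{n+1}\,r_{n+1}(n/\alpha)=\frac{(n-1)!}\pi\int_\R\frac{B(\alpha,s)}{s^2+\pi^2}\,M_\alpha(ds).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a convergent integral for the formal residue.} With the principal branch of $\log\Gamma$, set
\[
f(z)=\bigg(\frac{\Gamma(z+\frac{1+k}2)}{\Gamma(z+\frac{1-k}2)}\bigg)^{\alpha},\qquad
A(z)=\bigg(\frac{\Gamma(\frac{1+k}2+z)\,\Gamma(\frac{1+k}2-z)}{2\pi}\bigg)^{\alpha},
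\]
and let $\chi=\pi(z-\frac k2)$. By Stirling's series, $f$ has the asymptotic expansion $H_k^n$ in any sector $|\arg z|\le\pi-\varepsilon$. In view of~\eqref{eq:rres},
\[
f(z)=\Psi'(z)-n\,r_{n+1}(k)\,z^{-1}+O(z^{-3}),
\]
where $\Psi$ is an even polynomial.

The function $A$ is even and holomorphic in the strip $|\Re z|\le k/2$. It is $O(|z|^ne^{-\pi\alpha|\Im z|})$ there for large $z$. The reflection formula gives $f=A\,(2\cos\chi)^\alpha$ on the line $\Re z=k/2$. Hence, in the strip,
\begin{equation}\label{eq:Af}
A\,e^{\mp i\alpha\chi}=f\cdot\big(1+e^{\pm2i\chi}\big)^{-\alpha}\qquad\text{for }\pm\Im z>0 .
\end{equation}
In the opposite half of the strip, $Ae^{\mp i\alpha\chi}$ decays exponentially.

Let $I_T$ be the segment from $z_-=\frac k2-iT$ to $z_+=\frac k2+iT$. Deforming it to a half-circle on the right, we get, as $T\to\infty$,
\begin{equation}\label{eq:first}
\int_{I_T}f\,dz=\Psi(z_+)-\Psi(z_-)-\pi i\,n\,r_{n+1}(k)+o(1).
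\end{equation}
Next, in the integral of $A\cdot2\cos(\alpha\chi)$ over $I_T$, we move the contour to the imaginary axis. For $z=i\tau$ we have
\[
2\cos(\alpha\chi)=2\cos\Big(i\pi\alpha\tau-\frac{\pi n}2\Big),
\]
which is odd in $\tau$ because $n$ is odd. So the vertical part contributes zero. By~\eqref{eq:Af}, the two horizontal parts contribute $\Psi(z_+)-\Psi(iT)$ and $\Psi(-iT)-\Psi(z_-)$, up to $o(1)$. As $\Psi$ is even,
\[
\int_{I_T}A\cdot2\cos(\alpha\chi)\,dz=\Psi(z_+)-\Psi(z_-)+o(1).
\]
Subtracting~\eqref{eq:first} and letting $T\to\infty$, we find
\begin{equation}\label{eq:line}
\pi n\,r_{n+1}(k)=\int_\R A\big(\tfrac k2+i\tau\big)\,\Omega(\tau)\,d\tau,\qquad
\Omega(\tau)=2\cosh(\pi\alpha\tau)-(2\cosh\pi\tau)^\alpha .
\end{equation}
The function $\Omega$ decays exponentially, since $0<\alpha<1$.

\emph{Step 2: $A$ as a Fourier transform.} Binet's formula, in its half-integer form, states that for $\Re u\ge0$
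\[
\log\frac{\Gamma(\frac12+u)}{\sqrt{2\pi}}=u\log u-u+\int_0^\infty e^{-us}\Big(\frac1{\cS(s)}-1\Big)\frac{ds}{s^2}.
\]
Consequently,
\[
\alpha\log\frac{\Gamma(\frac12+\frac u\alpha)}{\sqrt{2\pi}}=\log\frac{\Gamma(\frac12+u)}{\sqrt{2\pi}}-u\log\alpha+\int_0^\infty e^{-us}\Big(\frac1{\cS(\alpha s)}-\frac1{\cS(s)}\Big)\frac{ds}{s^2}.
\]
Add the cases $u=n+i\alpha\tau$ and $u=-i\alpha\tau$, and exponentiate. The Beta integral gives
\[
\Gamma(n+\tfrac12+i\alpha\tau)\,\Gamma(\tfrac12-i\alpha\tau)=n!\int_\R e^{i\alpha\tau s}\beta(ds),
\]
so the result is
\begin{equation}\label{eq:AFourier}
A\big(\tfrac k2+i\tau\big)=\frac{n!}{2\pi\alpha^n}\int_\R e^{i\alpha\tau s}\,M_\alpha(ds).
\end{equation}

\emph{Step 3: the Fourier transform of $\Omega$.} For $\Re\theta<0$ and real $\xi$, the Beta integral gives
\[
\int_\R\Big((2\cosh\pi\tau)^\theta-e^{\pi\theta|\tau|}\Big)e^{i\xi\tau}d\tau
=\frac{\Gamma(-\frac\theta2+\frac{i\xi}{2\pi})\,\Gamma(-\frac\theta2-\frac{i\xi}{2\pi})}{2\pi\,\Gamma(-\theta)}+\frac{2\pi\theta}{\pi^2\theta^2+\xi^2}.
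\]
The left side is holomorphic for $\Re\theta<2$, so the identity extends to $\theta=\alpha$. The last term is then the Fourier transform of $e^{-\pi\alpha|\tau|}$. Taking $\xi=\alpha s$, we obtain
\[
\int_\R\Omega(\tau)\,e^{i\alpha\tau s}d\tau=-\frac{\Gamma(-\alpha\zeta)\,\Gamma(-\alpha\bar\zeta)}{2\pi\,\Gamma(-\alpha)}=\frac{2\pi\,B(\alpha,s)}{\alpha\,(s^2+\pi^2)}.
\]
Now insert~\eqref{eq:AFourier} into~\eqref{eq:line} and apply Fubini's theorem.
\end{proof}

\subsection{Positivity of the kernel}

We expand functions of $\alpha$ at $\alpha=1$ in the variable
\[
\gamma=1-\alpha^2 .
\]

\begin{lemma}\label{lem:kernel}
Let $\Re\zeta=\frac12$ and $\cN(\alpha)=\Gamma(1+\alpha)\,\Gamma(1-\alpha\zeta)\,\Gamma(1-\alpha\bar\zeta)$. Then $\alpha^{-4}\cN(\alpha)$ is a power series in $\gamma$ that converges for $|\gamma|<1$, and all its coefficients are positive.
\end{lemma}

\begin{proof}
Let $\lambda=|\zeta|^2\ge\frac14$. The Weierstrass product gives $\log\cN=\sum_{m\ge1}L_m$, where
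\[
L_m=-\log p(\alpha/m),\qquad p(v)=(1+v)(1-v+\lambda v^2)=1+(\lambda-1)v^2+\lambda v^3 .
\]
Put $\delta=1-\alpha=1-\sqrt{1-\gamma}$. This series in $\gamma$ has non-negative coefficients with sum $1$, so $|\gamma|<1$ implies $|\delta|<1$. Moreover,
\begin{equation}\label{eq:poles}
|1-m/\zeta|^2=1+m(m-1)/\lambda\ge1 .
\end{equation}
Hence $\log\cN$ is holomorphic for $|\gamma|<1$, and the sum over $m$ converges locally uniformly there.

Write $T_j(L)=j\,[\gamma^j]L$. We have $T_j(-4\log\alpha)=2$ and $\cN(1)>0$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
T_j(\log\cN)>-2\qquad\text{for all }j\ge1 .
\end{equation}

\emph{Step 1: the cases $j=1$ and $\lambda\le1$.} The numbers $T_j(\delta^l/l)$, $l\geq 1$, are non-negative and vanish for $l>j$. Their sum is $T_j(-\log\alpha)=\frac12$. Thus
\begin{equation}\label{eq:min}
T_j\Big(\sum_{l\ge1}s_l\frac{\delta^l}l\Big)\ge\frac12\min_{l\le j}s_l .
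\end{equation}
Up to a constant, $L_m=\sum_ls_{m,l}\,\delta^l/l$ with
\[
s_{m,l}=\frac1{(m+1)^l}+2\Re\Big(\frac\zeta{\zeta-m}\Big)^l .
\]
In particular,
\[
s_{m,1}=\frac1{m+1}+\frac{2\lambda-m}{\lambda+m(m-1)},
\]
which increases with $\lambda$. Evaluating at $\lambda=\frac14$ gives $\sum_ms_{m,1}\ge-1-2\log2>-4$. This proves~\eqref{eq:goal} for $j=1$.

If $\lambda\le1$ and $l\ge2$, then~\eqref{eq:poles} gives
\[
\sum_ms_{m,l}>-2-2\sum_{m\ge2}\frac1{m(m-1)}=-4 .
\]
This proves~\eqref{eq:goal} for $\lambda\le1$. Note also that $s_{1,l}\ge-2$ for every $\lambda$, so that
\begin{equation}\label{eq:bound1}
T_j(L_1)\ge-1 .
\end{equation}

\emph{Step 2: two bounds for $\lambda>1$ and $j\ge2$.} For $e\ge0$, both $-\log(1+e\alpha)$ and $-\log(1+e\alpha^2)$ have $T_j\ge0$. This follows by expanding the first in $\delta$ and the second in $\gamma$.

Suppose that $L$ is holomorphic on the closed sector $|\arg\alpha|\le\pi/4$, is real on the positive axis, and satisfies $L'=O(1/\alpha)$ at infinity. In $T_j(L)=\frac1{2\pi i}\oint\gamma^{-j}dL$, move the contour to the line $\Re\gamma=1$, which is the boundary of the sector. For $j\geq 2$ we get
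\begin{equation}\label{eq:Cauchy}
|T_j(L)|\le\frac1\pi\int_0^\infty\big|L'(e^{i\pi/4}u)\big|\,\frac{du}{1+u^4}.
\end{equation}

Let $v=\alpha/m$. First write
\[
L_m=-\log\big(1+(\lambda-1)v^2\big)-\log(1+\eta),\qquad \eta=\frac{\lambda v^3}{1+(\lambda-1)v^2}.
\]
In the sector we have $|\arg\eta|\le3\pi/4$, so $|1+\eta|\ge1/\sqrt2$. On its boundary $v^2$ is purely imaginary, so
\[
\Big|\frac{d\eta}{dv}\Big|=\lambda|v|^2\frac{|3+(\lambda-1)v^2|}{|1+(\lambda-1)v^2|^2}\le3\lambda|v|^2 .
\]
We apply~\eqref{eq:Cauchy} to $\log(1+\eta)$ and use $\int_0^\infty u^2(1+u^4)^{-1}du=\pi/(2\sqrt2)$. This gives
\begin{equation}\label{eq:bound2}
T_j(L_m)\ge-\frac{3\lambda}{2m^3}.
\end{equation}

Next write
\[
L_m=-\log(1+v)-\log(1+\lambda v^2)-\log\Big(1-\frac v{1+\lambda v^2}\Big).
\]
In the sector, $|1+\lambda v^2|\ge(1+\lambda^2|v|^4)^{1/2}\ge\sqrt{2\lambda}\,|v|$, so the last logarithm is holomorphic there. On the boundary, its derivative in $v$ has modulus
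\[
\frac{|1-\lambda v^2|}{|1+\lambda v^2|\,|1-v+\lambda v^2|}=\frac1{|1-v+\lambda v^2|}\le\frac{(1+\lambda^2|v|^4)^{-1/2}}{1-1/\sqrt{2\lambda}} .
\]
We apply~\eqref{eq:Cauchy}, drop the factor $(1+u^4)^{-1}$, and use
\[
\int_0^\infty\frac{du}{\sqrt{1+u^4}}=\frac{\Gamma(1/4)^2}{4\sqrt\pi}=1.854\ldots<0.6\,\pi .
\]
This gives
\begin{equation}\label{eq:bound3}
T_j(L_m)\ge-\frac{0.6}{\sqrt\lambda-0.71}.
\end{equation}

\emph{Step 3: summation over $m$.} Suppose $1<\sqrt\lambda\le\frac74$. We use~\eqref{eq:bound1} for $m=1$ and~\eqref{eq:bound2} for $m\ge2$. Since $\sum_{m\ge2}m^{-3}<0.21$,
\[
T_j(\log\cN)\ge-1-\tfrac32\cdot\tfrac{49}{16}\cdot0.21>-2 .
\]

Suppose $\sqrt\lambda>\frac74$, and let $m_0=\lceil\sqrt\lambda-\frac12\rceil\ge2$. Then $m_0/(\sqrt\lambda-0.71)<2$. Indeed, this ratio is less than $2/1.04$ if $m_0=2$, and less than $m_0/(m_0-1.21)$ if $m_0\ge3$. By convexity,
\[
\sum_{m>m_0}m^{-3}\le\tfrac12\big(m_0+\tfrac12\big)^{-2}\le\frac1{2\lambda}.
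\]
We use~\eqref{eq:bound3} for $m\le m_0$ and~\eqref{eq:bound2} for $m>m_0$, and obtain
\[
T_j(\log\cN)\ge-1.2-0.75>-2 .\qedhere
\]
\end{proof}

\subsection{Positivity for the singularity}\label{sec:proofr}

\begin{proof}[Proof of Theorem~\ref{thm:r}]
Let $d=(n-1)/2$. Since $r_{n+1}(k)/(k^2-1)$ is a polynomial in $k^2$ of degree at most $d$, we can write
\[
\frac{r_{n+1}(k)}{k^2-1}=\sum_{j=0}^db_j\Big(\frac{k^2}{n^2}-1\Big)^j,\qquad b_j\in\Q .
\]
We must show that $b_0=0$ and $b_1,\dots,b_d>0$. With $k=n/\alpha$, define
\[
h(\gamma)=\frac{\alpha^{n+1}r_{n+1}(n/\alpha)}{n^2\,(1-\alpha^2/n^2)}=\sum_{j=0}^db_j\,\gamma^j(1-\gamma)^{d-j}.
\]
For $l<j$ the polynomial $\gamma^l(1-\gamma)^{j-l-1}$ has degree $j-1$. It follows that
\begin{equation}\label{eq:bj}
b_j=[\gamma^j]\,\frac{h(\gamma)}{(1-\gamma)^{d-j+1}} .
\end{equation}

We now expand the ingredients of~\eqref{eq:integral} in $\gamma$. The product formula
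\[
\frac1{\cS(\alpha s)}=\prod_{m\ge1}\Big(1+\frac{s^2}{4\pi^2m^2}-\gamma\,\frac{s^2}{4\pi^2m^2}\Big)^{-1}
\]
shows that $1/\cS(\alpha s)-1/\cS(s)$ is a power series in $\gamma$ with non-negative coefficients and no constant term. By~\eqref{eq:M}, for $0<\gamma<1$,
\[
M_\alpha=\beta+\sum_{j\ge1}\gamma^jM^{(j)}
\]
with non-negative measures $M^{(j)}$.

For the kernel, we use $1/\Gamma(1-\alpha)=\Gamma(1+\alpha)\prod_{m\ge1}(1-\alpha^2/m^2)$. The factor with $m=n$ is exactly the one that we have to divide by. Hence
\[
\frac{B(\alpha,s)}{\alpha^4\,(1-\alpha^2/n^2)}=\gamma\cdot\frac{\cN(\alpha)}{\alpha^4}\prod_{m\ge2,\ m\ne n}\Big(1-\frac1{m^2}+\frac\gamma{m^2}\Big).
\]
By Lemma~\ref{lem:kernel}, for every $s$ this series has zero constant term, and all its other coefficients are positive. Proposition~\ref{prop:integral} and Tonelli's theorem now give
\[
\frac{h(\gamma)}{(1-\gamma)^2}=\sum_{j\ge1}e_j\gamma^j\quad(0<\gamma<1),\qquad e_j>0 .
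\]
Together with~\eqref{eq:bj}, this shows that $b_0=0$ and that $b_j>0$ for $1\le j\le d-1$.

It remains to consider $b_d=h(1)$. We have $M_\alpha\ge\beta$, and $B(\alpha,s)\to1$ as $\alpha\to0$. By Fatou's lemma and~\eqref{eq:integral},
\[
b_d\ge\frac{(n-1)!}{\pi n^2}\int_\R\frac{\beta(ds)}{s^2+\pi^2}>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Lassalle's conjectures}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\ge2$ and $n=2g-1$. We examine the two factors of each term in~\eqref{eq:fg}.

By Theorem~\ref{thm:P} and~\eqref{eq:Qsigma}, the functions $\mathsf F_\nu$ and $\mathsf G_\nu$ have degree at most $2g-2$ and non-negative monomial coefficients. If $k=n+p_1$ and $1\le n'\le n$, then $k^2-n'^2$ is a polynomial in $p_1$ with non-negative coefficients. By Theorem~\ref{thm:r} and the formula for $r_2$, the same is true of $\hat r_\nu(n+p_1)$, whose degree is $2g-2$. Products of monomial symmetric functions have non-negative monomial coefficients. So every term of~\eqref{eq:fg} has non-negative rational monomial coefficients and degree at most $4g-4$.

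For strict positivity, consider the term $\nu=(2g)$. By Theorem~\ref{thm:P}, the polynomial $P_{(2g)}$ contains every monomial of weight $2g-2$. After the substitution $q_1=1+DQ$, and by~\eqref{eq:Qsigma}, both $\mathsf F_{(2g)}$ and $\mathsf G_{(2g)}$ contain every $m_{\rho'}$ with $0\le|\rho'|\le2g-2$. By Theorem~\ref{thm:r},
\[
\hat r_{(2g)}(n+p_1)=6\sum_{j=1}^{g-1}b_{n,j}\,p_1^j(p_1+2n)^j,
\]
and this contains each of $p_1,p_1^2,\dots,p_1^{2g-2}$.

Given $\rho$ with $1\le|\rho|\le4g-4$, put $j=\min(|\rho|,2g-2)$. Choose a subdiagram $\rho'\subset\rho$ with $|\rho'|=|\rho|-j\le2g-2$. Then $m_\rho$ occurs in $p_1^j\,m_{\rho'}$. Hence it has a positive coefficient in both $\sff_g$ and $\sfg_g$.

Finally, take $k=n$ and $\mu=\emptyset$ in~\eqref{eq:deff} and~\eqref{eq:defg}. The constant terms of $\sff_g$ and $\sfg_g$ are then seen to be multiples of the constant term of $K_n$. The latter is the value of~\eqref{eq:Biane} at $G=1/z$, which is zero.
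\end{proof}

\end{document}
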